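\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{How Volatility gets its Memory from the Book}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a book in which identical traders re-enter on the opposite side after each
execution and move their waiting orders by one tick, preferring the direction where the
book is denser. Market orders are decided by a coin and all rates are bounded. For this
market we prove, in transaction time, the properties that Matassini and Franci obtained by
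simulation: fat tails, a diffusive price and long memory of the volatility. If $b$ is the
strength of the preference, returns have a power-law tail of exponent $b-1$. For $b>3$ raw
returns have Hurst exponent $1/2$, while in the infinite market absolute returns have Hurst
exponent $3/4$ and an explicit asymptotic autocorrelation. With a fixed number of traders
and $3<b<5$, the exponent of absolute returns is $(7-b)/4$. No heavy-tailed distribution or
memory kernel is assumed, and no parameter is set to a critical value.
\end{abstract}

\begin{IEEEkeywords}
Econophysics, Limit Order Book, Long Memory, Zero-Range Process.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{P}{rice} changes are almost uncorrelated, yet their sizes are broadly
distributed and stay correlated for a very long time. In \cite{mf} Matassini and Franci
argued that one kind of trader, acting through a book, is enough to explain this. Their
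simulation gave fat tails and Hurst exponents $0.52$ and $0.85$ for raw and absolute
returns. Later measurements also point to the book. Large returns come from gaps between
occupied prices \cite{farmer}, these gaps have power-law tails and long memory \cite{gu},
and the memory of volatility survives when time is counted in transactions \cite{gillemot}.

The explanation has remained largely numerical \cite{maslov,kono,glatt}, or has relied on a
mean-field approximation \cite{slanina}. For Markovian books, \cite{cont,abergel} prove
diffusion limits of the price. The analytical theories that go further usually put a power
law among their assumptions. In \cite{jaisson,muhle} the exponents of volatility are
inherited from a persistent order flow. In \cite{rama} the volume of the book is conserved,
but the market makers are weighted by a power of their time horizon. The exactly solvable
model of \cite{sato} has a diffusive price and an inverse cubic tail. It assumes power-law
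metaorder sizes, and its volatility clustering is found numerically, without proof.

In our model a trader who has bought offers the share at a gain, and a trader who has sold
tries to buy it back at a lower price. While waiting, traders are attracted by neighbouring
orders. These ingredients, the round trip and the imitation of other traders, come from
\cite{mf}, and orders diffusing on the price axis go back to \cite{bps}. Imitation opens
wide gaps in the book. The round trip refills the levels that the price has crossed, so the
price meets the same gaps when it comes back. To our knowledge this is the first book model
in which power-law returns, a diffusive price and long memory of absolute returns are all
proved without a heavy-tailed input or a tuning to criticality.

Several of the ideas we use are known in other settings. The gaps form a zero-range process
whose power-law stationary weights are those of \cite{evans,gss}. The exponent $3/4$ occurs
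for a random walk in a frozen scenery \cite{ks} and for occupation times of zero-range
processes with light tails \cite{qjs}. Power-law correlations in a logarithmic potential
are studied in \cite{lmm,hms}, and return times of random walks were proposed as a source
of volatility memory in \cite{bgm}. Here the scenery moves, has no exponential moments and
is perturbed by the walker, so these results do not apply directly.

\section{Setting up the Book}

There are $N\ge4$ traders, with integer reservation prices $x_1<\dots<x_N$ measured in
ticks of log-price, and a common margin $\delta>0$. For some $K\in\{1,\dots,N-1\}$, each
trader $j\le K$ bids for one share at $x_j-\delta$, and each trader $j>K$ offers one share
at $x_j+\delta$. The \emph{gaps} are $g_j=x_{j+1}-x_j$, with $g_0=g_N=\infty$.

Trader $j$ sees a density of orders $1/g_j$ above and $1/g_{j-1}$ below. The response to
this density is any twice continuously differentiable function
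$F:[0,\frac12]\to(0,\infty)$, normalized by $F(0)=1$. We put
\[
b=F'(0),\qquad u(1)=0,\qquad u(k)=F(1/k)\quad(2\le k\le\infty).
\]
The slope $b$ measures the strength of imitation. Two kinds of events change the book.

\begin{itemize}
\item \emph{Transaction.} Market orders arrive at rate $1$, and a fair coin decides
whether they buy or sell. The last order on a side is never hit, so the market order is a
buy if $K=1$ and a sell if $K=N-1$. The executed trader keeps the same reservation price
and changes side. Thus $K$ increases by one after a buy and decreases by one after a sell
(Tab.~\ref{tab:book}).
\item \emph{Revision.} The traders $K$ and $K+1$ hold the best quotes and wait. Every other
trader $j$ raises $x_j$ by one tick at rate $\kappa u(g_j)$ and lowers it by one tick at
rate $\kappa u(g_{j-1})$. The speed $\kappa>0$ is arbitrary.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{|c|c||c|c|}
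\hline
\multicolumn{2}{|c||}{BEFORE} & \multicolumn{2}{c|}{AFTER A MARKET BUY}\\
\hline
bids & asks & bids & asks\\
\hline\hline
96 & 101 & 99 & 102\\
95 & 102 & 96 & 109\\
89 & 109 & 95 & \\
   &     & 89 & \\
\hline
\end{tabular}
\caption{\label{tab:book} A book with $x=(90,96,97,100,101,108)$ and $\delta=1$. The trader
who sells at 101 comes back with a bid at 99.}
\end{table}

Let $K_n$ be the value of $K$ after the $n$-th transaction and
$\varepsilon_n=K_n-K_{n-1}$ its sign. The mid-price $P_n=(x_K+x_{K+1})/2$ and the central
gap $s_n=g_K$ do not change until the next transaction. The return is therefore
\begin{equation}\label{ret}
r_n=P_n-P_{n-1}=\varepsilon_n\,\frac{s_{n-1}+s_n}{2}.
\end{equation}

\begin{proposition}\label{stat}
Let $b>1$. The process $(K,g_1,\dots,g_{N-1})$ has a unique stationary law $\nu$. Under
$\nu$ the coordinates are independent, the law $\pi$ of $K$ is proportional to
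$(\frac12,1,\dots,1,\frac12)$, and each gap has the law
\begin{equation}\label{gaplaw}
p(k)=\frac1Z\prod_{j=2}^k\frac1{u(j)}\ \sim\ c\,k^{-b},
\end{equation}
where $Z$ is the normalization and $c>0$.
\end{proposition}

The weights (\ref{gaplaw}) are those of a zero-range process at its critical density. No
density has been adjusted here. The price axis is unbounded, so the book chooses its own
width and settles at this state for every $b>1$.

From now on the market is stationary. We write $g$ for a variable of law $p$, and
$\rho=\E g$, $\chi=\Var g$. The variance is finite exactly when $b>3$.

We also consider the \emph{infinite market}, $N=\infty$. It has the same rules and
independent gaps $(g_k)_{k\in\mathbb Z}$ of law $p$, relabelled after each transaction so
that $K=0$. Its returns are the limit in law of those of the finite markets, and for $b>3$
the covariances at each fixed lag converge too. All proofs are in the Appendix.

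\section{Deriving the Laws of the Market Price}

We write $a_n\asymp a'_n$ when the ratio eventually lies between two positive constants. A
stationary sequence has \emph{Hurst exponent} $H$ if the sum of $n$ consecutive terms has
variance $\asymp n^{2H}$. This is the parameter estimated in \cite{mf}. We begin with the
raw returns.

\begin{theorem}\label{raw}
Let $b>3$ and $4\le N\le\infty$. Then $\Var(P_n-P_0)/n$ has a finite positive limit, so
raw returns have $H=1/2$. For $N=\infty$ the limit is $\rho^2$, and
$\sum_{n\ge1}|\Cov(r_0,r_n)|\le\chi$.
\end{theorem}

The main result concerns the absolute returns.

\begin{theorem}\label{abs}
(a) Let $N=\infty$ and $b>3$. Then, as $n\to\infty$,
\begin{equation}\label{acf}
\operatorname{Corr}(|r_0|,|r_n|)\sim\frac1{\sqrt{\pi Dn}},\qquad
D=\frac12+\frac\kappa\chi ,
\end{equation}
and absolute returns have $H=3/4$.

(b) Let $4\le N<\infty$ and $3<b<5$. Then
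\[
\operatorname{Corr}(|r_0|,|r_n|)\asymp n^{-(b-3)/2},
\]
and absolute returns have $H=(7-b)/4$.
\end{theorem}

The two parts have different origins. A revision passes one tick from a gap to the next
one, so in the infinite book a region of poor liquidity can only disappear by diffusion.
The price diffuses as well, and the two terms of $D$ are these two diffusion constants.
Faster revisions reduce the amplitude in (\ref{acf}) but never change the exponent. In a
finite book the ticks can leave through the ends. The slowest objects are then the rare
wide gaps, since a gap of $\ell$ ticks takes a time of order $\ell^2$ to close.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
& Raw returns & Absolute returns\\
\hline\hline
financial data, as reported in \cite{mf} & 0.49 & 0.84\\
simulation of \cite{mf} & 0.52 & 0.85\\
\hline
proved, $N=\infty$, $b>3$ & $1/2$ & $3/4$\\
proved, $N<\infty$, $3<b<5$ & $1/2$ & $(7-b)/4$\\
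the same with the choice $b=3.6$ & 0.50 & 0.85\\
\hline
\end{tabular}
\caption{\label{tab:hurst} Measured and exact Hurst exponents.}
\end{table}

Tab.~\ref{tab:hurst} compares these values with those of \cite{mf}. The finite market
attains every $H\in(\frac12,1)$. We turn to the tails, which can be computed over any
number of transactions.

\begin{theorem}\label{tail}
Let $b>1$, $4\le N\le\infty$ and $\zeta=b-1$. Then $|r_n|$ is distributed as the mean of
two independent copies of $g$. For each $n\ge1$, as $y\to\infty$,
\[
\Pr(|P_n-P_0|>y)\sim\frac c\zeta\;
\E\big[(d_n-1+2^{1-\zeta})\mathbf 1_{\{d_n\ge1\}}\big]\;y^{-\zeta},
\]
where $d_n=|\varepsilon_1+\dots+\varepsilon_n|$ and $c$ is the constant in (\ref{gaplaw}).
\end{theorem}

The series recorded in \cite{mf} is the price at which orders are matched. It behaves in
the same way as the mid-price.

\begin{corollary}\label{trade}
Let $q_n$ be the price of the $n$-th transaction. Under the respective hypotheses, the
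returns $q_{n+1}-q_n$ and their absolute values have the Hurst exponents of Theorems
\ref{raw} and \ref{abs} and the tail exponent of Theorem \ref{tail}.
\end{corollary}

Eliminating $b$ gives, for the finite market, a relation between two observable exponents:
\[
H=\frac{6-\zeta}{4},\qquad 2<\zeta<4 .
\]
It agrees with the value $3/4$ of the infinite market exactly when $\zeta=3$, that is, for
the inverse cubic law. As an example, $F(z)=1+4z$ gives
$\Pr(g\ge k)=24/[(k+1)(k+2)(k+3)]$, $\rho=2$, $\chi=6$ and $D=\frac12+\frac\kappa6$.

These results have limits. They concern the rules of Section II and not the program of
\cite{mf}. We have dropped budgets, trends and broadcast news, and a coin replaces the
stop-loss and impatience rules that generate market orders. The power law relies on traders
responding to the density of orders with a positive slope. It holds on an open set of
responses $F$, but nothing in the model selects $b=4$ or $b=3.6$. Finally, the constants in
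Theorem \ref{abs}(b) depend on $N$. We have not located the lag at which a large finite
market passes from the law (a) to the law (b).

\section{Conclusions}

A book of identical traders, who re-enter after each execution and lean towards their
neighbours, produces fat tails and long-range correlated volatility together with a
diffusive price. The thesis of \cite{mf} thus holds as a theorem for a whole class of
rules, with exact exponents and, in the infinite market, an exact amplitude. The traders
remember nothing beyond their current order. The memory is stored in the spacing of the
orders, which the price visits again and again.

\appendix[Proofs]

\subsection{The stationary book}

Since $\log u(j)=b/j+O(j^{-2})$, the product in (\ref{gaplaw}) is asymptotic to a positive
multiple of $k^{-b}$, and $Z<\infty$ for $b>1$. We have $p(k+1)u(k+1)=p(k)$, that is
\begin{equation}\label{shift}
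\E[u(g)h(g)]=\E\,h(g+1).
\end{equation}
In particular $\E u(g)=1$ and, if $b>2$, $\Cov(u(g),g)=1$.

Let $e_j$ add one tick to gap $j$, with $e_0=e_N=0$ when $N$ is finite. The moves of trader
$j$ join the pairs of gap vectors $\mathbf g+e_{j-1}$ and $\mathbf g+e_j$. Under the
product law the flux in either direction is $\kappa\prod_ip(g_i)$. So each trader
separately satisfies detailed balance. Transactions leave the gaps unchanged and move $K$
as a reflected random walk, which is reversible for $\pi$. As $N\ge4$, for every $j$ there
is a value of $K$ at which $j$ may revise. The chain is therefore irreducible. Its rates are
bounded, and Proposition \ref{stat} follows.

For $N=\infty$ we allow the value $\infty$ for a gap. The state space is then compact, and
the rates are continuous, bounded and of finite range. Hence the process exists, and
continuous functions of finitely many gaps form a core for its generator, also in
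$L^2(\nu)$ \cite[Secs.~I.3 and IV.4]{liggett}. The product law $\nu$ is reversible as above.

Drive a finite and an infinite market with the same clocks, coins and gaps around the
spread. The first $n$ returns of the latter depend on an almost surely finite set of
traders. The probability that $K_0$ lies within a fixed distance of an end tends to zero.
So the first $n$ returns coincide with probability tending to one. By (\ref{ret}), $|r_n|$
is the mean of two adjacent gaps of a stationary book, and its law does not depend on $N$.
For $b>3$ this gives uniform integrability of $r_n^2$, and the covariances converge. It also
gives $\Var|r_n|=\chi/2$.

\subsection{Operators and norms}

In Sections B to E we assume $b>3$ and write $\hat g=g-\rho$. Scalar products and norms
$\|\cdot\|$ are those of $L^2(\nu)$. Constants $C$ may depend on $F$, $\kappa$ and $N$.

Let $A$ be the transition operator of one transaction and $L$ the generator of the
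revisions. Both are self-adjoint. Let $X_n$ be the state just after transaction $n$, and
$Y_n$ the state just before transaction $n+1$. The step $X_n\to Y_n$ has operator
$R=(1-L)^{-1}$, and the step $Y_n\to X_{n+1}$ has operator $A$. The flux computed above
gives the Dirichlet form
\[
\cE(\phi)=\ip{\phi}{(1-A)\phi}+\cE_{\rm rev}(\phi),\qquad
\cE_{\rm rev}(\phi)=\kappa\sum_K\pi(K)\sum_{j\ne K,K+1}\cD_j(\phi(K,\cdot)),
\]
where $\cD_j(\psi)=\E[(\psi(\mathbf g+e_j)-\psi(\mathbf g+e_{j-1}))^2]$. For $N=\infty$,
$\pi$ is the point mass at $0$. By (\ref{shift}),
\begin{equation}\label{bdd}
\cD_j(\psi)\le4(\sup u)\,\E\psi^2 .
\end{equation}
For $0<\mu<1$ define
\[
\|f\|_\mu^2=\ip{f}{(\mu+1-A-L)^{-1}f}
=\sup_\phi\frac{\ip f\phi^2}{\mu\|\phi\|^2+\cE(\phi)}
=\sup_\phi\big\{2\ip f\phi-\mu\|\phi\|^2-\cE(\phi)\big\}.
\]
The suprema may be restricted to bounded $\phi$, and to the core when $N=\infty$.

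The operator $Q=R^{1/2}AR^{1/2}$ is a self-adjoint contraction. Let $\sigma_f$ be its
spectral measure for the vector $R^{1/2}f$, so that
\begin{equation}\label{spec}
\ip f{(RA)^nRf}=\int_{-1}^1x^n\,d\sigma_f(x).
\end{equation}
Summing the Neumann series gives, for $|w|<1$,
\begin{equation}\label{gen}
\int\frac{d\sigma_f(x)}{1-wx}=\ip f{(1-L-wA)^{-1}f}.
\end{equation}
For $w=1-\mu$, the operator $1-L-wA=\mu+w(1-A)-L$ lies between $w(\mu+1-A-L)$ and
$\mu+1-A-L$. Hence
\begin{equation}\label{sand}
\|f\|_\mu^2\le\int\frac{d\sigma_f(x)}{1-(1-\mu)x}\le\frac{\|f\|_\mu^2}{1-\mu}.
\end{equation}

\begin{lemma}\label{taub}
Let $f\in L^2(\nu)$ be a centred function of $(K,g_K)$. Put
$z_n=(f(X_{n-1})+f(X_n))/2$, and let $0<\beta<1$. If $\|f\|_\mu^2\asymp\mu^{-\beta}$ as
$\mu\to0$, then $\Cov(z_0,z_n)\asymp n^{\beta-1}$ and $(z_n)$ has $H=(1+\beta)/2$. If
$\|f\|_\mu^2\sim B\mu^{-\beta}$ with $B>0$, then
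$\Cov(z_0,z_n)\sim Bn^{\beta-1}/\Gamma(\beta)$.
\end{lemma}

\begin{IEEEproof}
Revisions change neither $K$ nor $g_K$, so $Rf=f$. Thus (\ref{spec}) is the covariance of
$f(X_0)$ and $f(X_n)$, and for $n\ge1$
\[
\Cov(z_0,z_n)=\int x^{n-1}\Big(\frac{1+x}2\Big)^2d\sigma_f(x).
\]
The interval $[-1,0)$ contributes $O(n^{-2})$. The contribution $\gamma_n$ of $[0,1]$ is
nonnegative and nonincreasing in $n$. On $[0,1]$ we have
$0\le1-(1+x)^2/4\le1-x$. Therefore $\Psi(\mu)=\sum_{n\ge1}(1-\mu)^{n-1}\gamma_n$ differs
from the integral in (\ref{sand}) by at most $\|f\|^2$.

The last claim is now Karamata's theorem for monotone sequences
\cite[Sec.~XIII.5]{feller}: $\Psi(\mu)\sim B\mu^{-\beta}$ implies
$\gamma_n\sim Bn^{\beta-1}/\Gamma(\beta)$. For the first claim, monotonicity gives
$\gamma_n\le e\Psi(1/n)/n\le Cn^{\beta-1}$. Then, for $M\ge1$ and large $n$,
\[
C^{-1}(Mn)^\beta\le\Psi\Big(\frac1{Mn}\Big)\le Cn^\beta+Mn\,\gamma_n .
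\]
A large fixed $M$ gives the lower bound on $\gamma_n$. Summing the covariances gives $H$.
\end{IEEEproof}

By (\ref{ret}), $|r_n|-\rho=z_n$ for $f=\hat g_K$. Theorem \ref{abs} is thus reduced to
estimating $\|\hat g_K\|_\mu$.

\subsection{Raw returns: proof of Theorem \ref{raw}}

Let $v(Y_0)=\E[r_1\mid Y_0]$. The pair $(Y_0,X_1)$ is exchangeable, and exchanging it
changes the sign of $r_1$. So $\E r_1=0$ and $\E[r_1\mid X_1]=-v(X_1)$. By (\ref{spec}),
\begin{equation}\label{rawcov}
\Cov(r_0,r_n)=-\int x^{n-1}d\sigma_v(x),\qquad n\ge1 .
\end{equation}
Expanding the square gives
\[
I(\phi):=\E\big[(r_1+\phi(X_1)-\phi(Y_0))^2\big]+2\cE_{\rm rev}(\phi)
=\E r_1^2-2\big\{2\ip v\phi-\cE(\phi)\big\}.
\]
Since $I\ge0$, letting $\mu\to0$ in (\ref{sand}) shows that
$\int(1-x)^{-1}d\sigma_v=\sup_\phi\{2\ip v\phi-\cE(\phi)\}<\infty$. On $[-1,1)$ the sum
$\sum_{j=1}^{n-1}(1-j/n)x^{j-1}$ tends to $1/(1-x)$, and its modulus is at most $2/(1-x)$.
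By (\ref{rawcov}) and dominated convergence,
\[
\lim_{n\to\infty}\frac{\Var(P_n-P_0)}n
=\E r_1^2-2\int\frac{d\sigma_v}{1-x}=\inf_\phi I(\phi).
\]

Let $N$ be finite. Raise the traders $N,N-1,\dots,1$ in turn by one tick, moving $K$ when
needed, and then restore $K$. This is a closed path in the space of $(K,\mathbf g)$, along
which the mid-price gains one tick. For every $\phi$, the increments of mid-price plus
$\phi$ along the path add up to $1$. Each step of the path has a positive weight in $I$.
By the Cauchy--Schwarz inequality, $\inf I>0$.

Let $N=\infty$. Shifts preserve $\nu$, so given $\varepsilon_1$ the variable
$r_1+\phi(X_1)-\phi(Y_0)$ has mean $\varepsilon_1\rho$. Hence $I\ge\rho^2$. Now take
$\phi=\sum_k\alpha_k\hat g_k$ with
$\alpha_k=\frac12\operatorname{sign}(k)\,(1-(|k|-1)/m)_+$. At a buy $\phi$ changes by
$\sum_k(\alpha_{k-1}-\alpha_k)\hat g_k$. The terms $k=0,1$ cancel $r_1-\rho$, and the other
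$2m$ nonzero coefficients equal $1/(2m)$. Sells are symmetric, and
$\cD_j(\phi)=(\alpha_j-\alpha_{j-1})^2$. So $I(\phi)=\rho^2+(\chi/2+\kappa)/m$, and
$\inf I=\rho^2$.

Finally, $v=(g_1-g_{-1})/4$. By (\ref{gen}) and $-L\ge0$, for $|w|<1$,
\[
\int\frac{d\sigma_v}{1-wx}\le\ip v{(1-wA)^{-1}v}
=\frac\chi4\int_{-\pi}^{\pi}\frac{\sin^2\theta}{1-w\cos\theta}\,\frac{d\theta}{2\pi}
\le\frac\chi2 .
\]
Letting $w\to\pm1$ gives $\int(1-|x|)^{-1}d\sigma_v\le\chi$. With (\ref{rawcov}) this
proves the last claim.

\subsection{The infinite market: proof of Theorem \ref{abs}(a)}

Let $\tau$ be the shift, $\tau g_k=g_{k+1}$, so that $A=(\tau+\tau^{-1})/2$. Let $\Delta$
be the second difference on $\mathbb Z$. For $d>0$ let $G_d$ be the bounded solution of
$\mu G_d-d\,\Delta G_d=\mathbf 1_{\{0\}}$. It is positive, even and geometrically
decreasing in $|k|$. It satisfies $\mu\sum_kG_d(k)=1$ and $G_d(0)=(\mu^2+4d\mu)^{-1/2}$.

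\begin{lemma}\label{norms}
For $f,h\in L^2(\nu)$:

(i) $\|\tau h-h\|_\mu^2\le2\|h\|^2$.

(ii) If $f$ is centred and depends on $m$ consecutive gaps, then
$\|f\|_\mu^2\le2m\,\mu^{-1/2}\|f\|^2$.

(iii) $\|\tau^kf\|_\mu\le C\|f\|_\mu$, uniformly in $k$ and $\mu$.
\end{lemma}

\begin{IEEEproof}
Part (i) follows from $\ip{\tau h-h}{\phi}=\ip{h}{\tau^{-1}\phi-\phi}$ and
$\|\tau^{-1}\phi-\phi\|^2=2\ip\phi{(1-A)\phi}$.

For (ii), dropping $-L$ gives $\|f\|_\mu^2\le\sum_kG_{1/2}(k)\ip f{\tau^kf}$. Only the
terms with $|k|<m$ remain, and $G_{1/2}\le\mu^{-1/2}$.

For (iii), the form $\cE^*=\cE+\kappa\cD_0+\kappa\cD_1$ is shift invariant. For $j=0,1$
the trader $j+2$ may revise, and (\ref{bdd}) gives
\[
\cD_j(\phi)=\cD_{j+2}(\tau^2\phi)\le2\cD_{j+2}(\phi)+C\|\tau^2\phi-\phi\|^2\le C\cE(\phi).
\]
So $\cE\le\cE^*\le C\cE$. Hence $\|\cdot\|_\mu$ is equivalent, uniformly in $\mu$, to a
shift invariant norm.
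\end{IEEEproof}

The next lemma replaces the revision rate by a linear function of the gap. It is a form of
the Boltzmann--Gibbs principle, and we follow its usual block argument
\cite[Ch.~11]{kl}. Our proof uses only two moments of $g$.

\begin{lemma}\label{bg}
Let $V=u(g_0)-1-\hat g_0/\chi$. Then $\mu^{1/4}\|V\|_\mu\to0$ as $\mu\to0$.
\end{lemma}

\begin{IEEEproof}
By (\ref{shift}), $\E V=\E[Vg_0]=0$. Fix $m$ and $M$, and put
\[
S=g_1+\dots+g_m,\quad \bar V=\frac1m\sum_{k=1}^m\tau^kV,\quad U=\E[\bar V\mid S],\quad
W=\bar V-U .
\]
We decompose
\[
V=(V-\bar V)+W\mathbf 1_{\{S\le M\}}+W\mathbf 1_{\{S>M\}}+U .
\]
The first term has the form $\tau h-h$, so its norm $\|\cdot\|_\mu$ is bounded in $\mu$.
For the second, fix $S\le M$ and the gaps outside $\{1,\dots,m\}$. The traders
$2,\dots,m$ then generate a finite irreducible reversible chain, under whose stationary law
$W$ is centred. There are finitely many such chains. Their Poincar\'e inequalities give
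$\ip{W\mathbf 1_{\{S\le M\}}}\phi^2\le C_{m,M}\,\cE(\phi)$, so this norm is bounded too.
The last two terms are centred, and Lemma \ref{norms}(ii) applies to them. Letting
$\mu\to0$ and then $M\to\infty$, we get
\[
\limsup_{\mu\to0}\mu^{1/4}\|V\|_\mu\le\sqrt{2m}\,\|U\| .
\]

It remains to show that $m\E U^2\to0$ as $m\to\infty$. By exchangeability and Fourier
inversion, the value $U(j)$ of $U$ on $\{S=j\}$ satisfies
\[
\Pr(S=j)\,U(j)=\int_{-\pi}^{\pi}\E[Ve^{i\theta g_0}]\,
\big(\E e^{i\theta g}\big)^{m-1}e^{-i\theta j}\,\frac{d\theta}{2\pi}.
\]
The first factor is $o(\theta)$, because $\E V=\E[Vg_0]=0$. Since $p(1),p(2)>0$, we have
$|\E e^{i\theta g}|\le e^{-\theta^2/C}$ on $[-\pi,\pi]$. So the integral is $o(1/m)$,
uniformly in $j$. By the local limit theorem for lattice variables of finite variance
\cite[Sec.~XV.5]{feller}, $\sqrt m\Pr(S=j)$ is bounded away from zero on
$|j-m\rho|\le t\sqrt m$, for each fixed $t$ and large $m$. Thus $mU^2\to0$ in probability.

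By the central limit theorem $m\bar V^2$ converges in law, and its mean $\E V^2$ equals
that of the limit. So these variables are uniformly integrable. Then so are the variables
$mU^2\le\E[m\bar V^2\mid S]$, and $m\E U^2\to0$.
\end{IEEEproof}

We now solve the resolvent equation approximately. Let $G=G_D$ and
$\phi=\sum_kG(k)\hat g_k$. Truncating the gaps and the sum shows that $\phi$ is in the
domain of $L$. Each trader $j\ne0,1$ contributes to $L\phi$ the term
\[
J_j=\kappa\,\big(G(j)-G(j-1)\big)\big(u(g_{j-1})-u(g_j)\big).
\]
Define $J_0$ and $J_1$ by the same formula. Summation by parts gives
\[
L\phi=\kappa\sum_k\Delta G(k)\,(u(g_k)-1)-J_0-J_1,\qquad
(A-1)\phi=\frac12\sum_k\Delta G(k)\,\hat g_k .
\]
Inserting $u(g_k)-1=\hat g_k/\chi+\tau^kV$ and $D=\frac12+\kappa/\chi$, we obtain
\begin{equation}\label{approx}
(\mu+1-A-L)\phi=\hat g_0-\kappa\sum_k\Delta G(k)\,\tau^kV+J_0+J_1 .
\end{equation}
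The equation for $G$ yields $\sum_k|\Delta G(k)|\le2/D$ and $|G(0)-G(\pm1)|\le1/(2D)$. By
Lemmas \ref{norms}(iii) and \ref{bg}, the sum in (\ref{approx}) has norm $o(\mu^{-1/4})$.
By Lemma \ref{norms}(i), $\|J_0+J_1\|_\mu$ is bounded. The squared norm
$\|\cdot\|_\mu^2$ of the left side is
\begin{align*}
\mu\|\phi\|^2+\cE(\phi)
&=\chi\sum_k\big[\mu G(k)^2+D\,(G(k)-G(k-1))^2\big]-2\kappa\,(G(0)-G(1))^2\\
&=\chi\,G(0)+O(1).
\end{align*}
Therefore $\|\hat g_0\|_\mu^2\sim\chi/(2\sqrt{D\mu})$. Lemma \ref{taub} with
$\beta=\frac12$ gives $\Cov(|r_0|,|r_n|)\sim\chi/(2\sqrt{\pi Dn})$. Dividing by
$\Var|r_0|=\chi/2$ proves (\ref{acf}).

\subsection{The finite market: proof of Theorem \ref{abs}(b)}

Let $3<b<5$ and $f=a(K)\hat g_K$, where $a\ge0$ is not identically zero. Put
$\ell=\lceil\mu^{-1/2}\rceil$. We show that
\begin{equation}\label{fin}
\|f\|_\mu^2\asymp\ell^{\,5-b}\qquad(\mu\to0).
\end{equation}
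The theorem then follows from Lemma \ref{taub}, with $a=1$ and $\beta=(5-b)/2$.

\subsubsection{Lower bound}
Choose $i$ with $a(i)>0$ and take $\phi=\min\{(g_i-\ell)_+,\ell\}$. For $\ell\ge\rho$,
\[
\ip f\phi\ge\pi(i)a(i)\,(2\ell-\rho)\,\ell\,\Pr(g\ge2\ell)\ge C^{-1}\ell^{\,3-b}.
\]
Transactions do not change $\phi$. A revision changes it by at most one, and only when
$g_i\ge\ell$. Hence $\mu\|\phi\|^2+\cE(\phi)\le C\Pr(g\ge\ell)\le C\ell^{1-b}$. This
gives $\|f\|_\mu^2\ge C^{-1}\ell^{\,5-b}$.

\subsubsection{Upper bound}
Let $\phi$ be bounded, and let $\bar\phi(\mathbf g)=\sum_K\pi(K)\phi(K,\mathbf g)$. The
Poincar\'e inequality for the walk of $K$ gives $\|\phi-\bar\phi\|^2\le C\cE(\phi)$. For
each $j$ choose a value $K'$ at which trader $j$ may revise. By (\ref{bdd}),
\[
\cD_j(\bar\phi)\le2\cD_j(\phi(K',\cdot))+C\,\E\big(\bar\phi-\phi(K',\cdot)\big)^2
\le C\cE(\phi).
\]
Let $h_i(k)=\E[\bar\phi\mid g_i=k]$. We write
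$\bar\phi(\mathbf g+e_i)-\bar\phi(\mathbf g)
=\sum_{j=1}^i[\bar\phi(\mathbf g+e_j)-\bar\phi(\mathbf g+e_{j-1})]$ and use Jensen's
inequality to get
\begin{equation}\label{oned}
\sum_kp(k)\big(h_i(k+1)-h_i(k)\big)^2\le C\cE(\phi),\qquad \E h_i(g)^2\le\|\phi\|^2 .
\end{equation}
Moreover
\begin{equation}\label{split}
\ip f\phi=\ip f{\phi-\bar\phi}+\sum_i\pi(i)a(i)\Cov(g,h_i(g)).
\end{equation}
The square of the first term is at most $C\cE(\phi)$. In the others we split
$g=(g-\ell)_++\min(g,\ell)$. For the first part,
\[
\Cov\big((g-\ell)_+,h_i(g)\big)^2\le C\ell^{\,3-b}\|\phi\|^2
\le C\ell^{\,5-b}\mu\|\phi\|^2 .
\]
For the second part,
$\Cov(\min(g,\ell),h_i(g))=\sum_k\omega_k\,(h_i(k+1)-h_i(k))$, where
\[
0\le\omega_k=\Cov\big(\min(g,\ell),\mathbf 1_{\{g>k\}}\big)\le C\min(k,\ell)\,k^{1-b}.
\]
Since $3<b<5$,
\[
\sum_k\frac{\omega_k^2}{p(k)}\le C\sum_k\min(k,\ell)^2k^{2-b}\le C\ell^{\,5-b}.
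\]
By the Cauchy--Schwarz inequality and (\ref{oned}), the square of this covariance is at
most $C\ell^{\,5-b}\cE(\phi)$. Thus (\ref{split}) gives
$\ip f\phi^2\le C\ell^{\,5-b}(\mu\|\phi\|^2+\cE(\phi))$, which completes (\ref{fin}).

\subsection{Tails: proof of Theorem \ref{tail}}

The law of $|r_n|$ was found in Section A. Let $\tilde P_n$ be the mid-price that the same
$n$ market orders would produce without revisions. If $d_n=0$ then $\tilde P_n=P_0$.
Otherwise $|\tilde P_n-P_0|$ is a sum of $d_n+1$ initial gaps with weights
$\frac12,1,\dots,1,\frac12$. These gaps are independent of each other and of the market
orders. For independent nonnegative variables with regularly varying tails of the same
index, the tail of the sum is asymptotic to the sum of the tails
\cite[Sec.~VIII.8]{feller}. Since $\Pr(g>y)\sim(c/\zeta)y^{-\zeta}$, the stated formula
holds for $\tilde P_n-P_0$.

The difference $|P_n-\tilde P_n|$ is at most the number of revisions made, during these
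$n$ transactions, by the $n+1$ traders initially closest to the spread on each side. The
rates are bounded and the elapsed time has a gamma law. So this number has an exponential
tail, and it does not affect the asymptotics.

\subsection{Transaction prices: proof of Corollary \ref{trade}}

The rules give
\[
q_n=P_n+\varepsilon_n(\delta-s_n/2),\qquad q_{n+1}=P_n+\varepsilon_{n+1}(\delta+s_n/2).
\]
For $b>3$, $q_n-P_n$ is bounded in $L^2$, so the raw exponent is $1/2$.

Next, $|q_{n+1}-q_n|$ equals $s_n$ if $\varepsilon_{n+1}=\varepsilon_n$, and $2\delta$
otherwise. Given the past, the first case has probability $a(K_n)$, where $a=0$ at the two
ends and $a=\frac12$ elsewhere. For $N=\infty$, $a=\frac12$. Hence
$\Pr(|q_{n+1}-q_n|>y)=\E[a(K)]\Pr(g>y)$ for $y>2\delta$, which gives the tail.

Finally,
\[
|q_{n+1}-q_n|=a(K_n)(s_n-\rho)+\big[2\delta+(\rho-2\delta)a(K_n)\big]+\xi_{n+1},
\]
where the $\xi_n$ are stationary square-integrable martingale differences. The bracket is
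a function of a finite irreducible Markov chain, or a constant when $N=\infty$. So the
partial sums of the last two terms have variance $O(n)$. The first term is $f(X_n)$ with
$f=a(K)\hat g_K$. Its partial sums differ from those of $z_n$ in Lemma \ref{taub} by a
quantity bounded in $L^2$. By Section D and (\ref{fin}), their variance is
$\asymp n^{2H}$ with the $H$ of Theorem \ref{abs}. Since $H>\frac12$, this term dominates.

\end{document}
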